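\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title[Von Neumann Equivalence and Approximation Properties]{A Short Proof that Von Neumann Equivalence Preserves Group Approximation Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\begin{abstract}
Ishan proved that weak amenability, the weak Haagerup property, the approximation property (AP), and the Haagerup property are invariants of von Neumann equivalence. We give a short proof of this theorem, including equality of the associated constants, directly from the definitions. A coupling determines a stochastic matrix indexed by the two groups. This matrix contracts Herz-Schur multipliers, its columns are limits of finitely supported functions in the multiplier norm, and the four statements follow together. The Fourier algebra, the structure theory of actions with a fundamental domain, and compact elements of semi-finite von Neumann algebras are not needed.
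\end{abstract}

\maketitle

\section{Introduction}

Following Gromov \cite{Gro93}, countable groups $\Gamma$ and $\Lambda$ are called \textit{measure equivalent} when they have commuting measure-preserving actions on a $\sigma$-finite measure space, each with a fundamental domain of finite measure. They are called \textit{W$^*$-equivalent} when $L\Gamma\simeq L\Lambda$. Ishan, Peterson, and Ruth \cite{IPR} found a common generalization, \textit{von Neumann equivalence}, in which the measure space becomes a semi-finite von Neumann algebra and the fundamental domains become projections of finite trace (Definition \ref{defn:coupling}). Among the invariants they obtained is the Haagerup property.

Approximation properties are usually moved from one group to another by inducing multipliers. Haagerup did this for lattices \cite{Haa16}, and Ozawa \cite{Oza12} and Jolissaint \cite{Jol15} did it for measure equivalence. Ishan \cite{Ish24} carried the construction over to von Neumann equivalence and obtained the theorem below. Battseren later treated exactness \cite{Bat22a} and $M_d$-multipliers \cite{Bat22b} with the same construction.

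\begin{thm}[Ishan]
\label{thm:main}
Let $\Gamma$ and $\Lambda$ be von Neumann equivalent countable groups. If one of them is weakly amenable, has the weak Haagerup property, has (AP), or has the Haagerup property, then the same is true of the other. Moreover, $\Lambda_{\mathrm{cb}}(\Gamma)=\Lambda_{\mathrm{cb}}(\Lambda)$ and $\Lambda_{\mathrm{wcb}}(\Gamma)=\Lambda_{\mathrm{wcb}}(\Lambda)$.
\end{thm}

The purpose of this article is to give an elementary proof. We keep Ishan's induction map, and write it as a stochastic matrix $k$ on $\Gamma\times\Lambda$. The argument then becomes simpler in three places.

The main saving concerns the decay of induced functions, which takes two separate arguments in \cite{Ish24}. For finitely supported functions, the Koopman representation is identified with a multiple of the regular representation by \cite[Proposition 4.2]{IPR}, and weak amenability and (AP) are then reformulated in terms of the Fourier algebra. For functions vanishing at infinity, mixing is combined with a lemma on compact elements of a semi-finite algebra. The proof in \cite{Bat22b} depends on these same results. We replace all of them by a single estimate: cutting two vectors down to finitely many translates of the $\Gamma$-fundamental domain approximates a column of $k$, in multiplier norm, by a finitely supported function.

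Second, the bound on multiplier norms is reduced to Pythagoras' theorem and one symmetry of a trace of three projections, identity \eqref{eq:symmetry}. Third, since the rows of $k$ are probability vectors, weak$^*$ continuity takes two lines, with no normal embedding of $\ell^\infty\Lambda$. Each of the four properties says that $1$ lies in the weak$^*$ closure of a certain set, so this one continuity statement serves for all of them.

Several ingredients are borrowed. The vectors $\hat\xi,\hat\eta$ below, and the passage to adjoints for weak$^*$ continuity, come from \cite[Lemma 3.1 and Proposition 3.2]{Ish24}. The action of $k$ on $\ell^1\Gamma$ is written out in \cite{Bat22b}. Truncation by translates of a fundamental domain is used for measure spaces in \cite[Lemmas 2.1 and 3.1]{Jol15}, and for kernels witnessing exactness in \cite{Bat22a}. No result of these papers is assumed, and their statement numbers refer to the arXiv versions.

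\section{Preliminaries and Notation}

This section contains only definitions and standard facts. Groups are countable and discrete, and inner products are linear in the first variable.

\subsection{Semi-finite traces}
Let $\cM\neq 0$ be a von Neumann algebra with a faithful normal semi-finite trace $\Tr$; see \cite[Chapter V]{Tak02}. The Hilbert space $L^2(\cM)$ is the completion of $\{x\in\cM\mid\Tr(x^*x)<\infty\}$ for $\langle x,y\rangle=\Tr(y^*x)$, and $\cM$ acts normally on it by left multiplication. A \textit{partition of unity} is a family of pairwise orthogonal projections $e_i\in\cM$ with strong sum $\mathbf 1$. For such a family, each $x\in L^2(\cM)$ is the orthogonal sum of the vectors $e_ix$. A trace-preserving automorphism $\alpha$ of $\cM$ extends to a unitary on $L^2(\cM)$, and $\alpha(zx)=\alpha(z)\alpha(x)$ for $z\in\cM$ and $x\in L^2(\cM)$.

\subsection{Multipliers and approximation properties}
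For a group $G$, write $c_{00}(G)$ for the finitely supported functions and $c_0(G)$ for their uniform closure. The space $B_2(G)$ of \textit{Herz-Schur multipliers} consists of the functions $\varphi:G\to\mathbb C$ that admit a factorization
\begin{equation}
\label{eq:factorization}
\varphi(t^{-1}s)=\langle\xi(s),\eta(t)\rangle\qquad(s,t\in G)
\end{equation}
with $\xi,\eta$ bounded maps into a Hilbert space. Its norm is $\|\varphi\|_{B_2}=\inf\|\xi\|_\infty\|\eta\|_\infty$. It contains $1$ and $c_{00}(G)$, and $\|\varphi\|_\infty\leq\|\varphi\|_{B_2}$. By the GNS construction, $\varphi$ is positive definite exactly when \eqref{eq:factorization} can be arranged with $\xi=\eta$, and then $\|\varphi\|_{B_2}=\varphi(e)$.

Let $Q(G)$ be the closure of $\ell^1G$ in $B_2(G)^*$, that is, the closed linear span of the evaluations $\ev_s:\varphi\mapsto\varphi(s)$. By the \textit{weak$^*$ topology} we mean $\sigma(B_2(G),Q(G))$. On bounded sets it is the topology of pointwise convergence.

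\begin{defn}
\label{defn:properties}
For $C>0$, consider the following subsets of $B_2(G)$:
\begin{align*}
E_1(G)&=\{\varphi\in c_{00}(G)\mid\|\varphi\|_{B_2}<C\},\\
E_2(G)&=\{\varphi\in c_0(G)\cap B_2(G)\mid\|\varphi\|_{B_2}<C\},\\
E_3(G)&=c_{00}(G),\\
E_4(G)&=\{\varphi\in c_0(G)\mid\varphi\text{ is positive definite and }\varphi(e)=1\}.
\end{align*}
The group $G$ is \textit{weakly amenable} \cite{CH89}, has the \textit{weak Haagerup property} \cite{Knu16}, has \textit{(AP)} \cite{HK94}, or has the \textit{Haagerup property} \cite{CCJJV} if $1$ belongs to the weak$^*$ closure of $E_1(G)$ for some $C$, of $E_2(G)$ for some $C$, of $E_3(G)$, or of $E_4(G)$, respectively. In the first two cases, the infimum of the admissible $C$ is denoted by $\Lambda_{\mathrm{cb}}(G)$ and $\Lambda_{\mathrm{wcb}}(G)$, with $\inf\emptyset=\infty$.
\end{defn}

These are the usual definitions. Indeed, $E_1(G)$, $E_2(G)$, and $E_4(G)$ are bounded, so in these cases the condition asks for a net converging pointwise to $1$. Writing $<C$ in place of $\leq C$ does not affect the infima.

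\subsection{Actions and couplings}
A projection $p\in\cM$ is a \textit{fundamental domain} for an action $\sigma$ of $G$ on $\cM$ if $\{\sigma_s(p)\}_{s\in G}$ is a partition of unity.

\begin{defn}[\cite{IPR}]
\label{defn:coupling}
A \textit{von Neumann coupling} of $\Gamma$ and $\Lambda$ is a trace-preserving action $\sigma$ of $\Gamma\times\Lambda$ on some $(\cM,\Tr)$ as above, for which $\Lambda$ has a fundamental domain $p$ and $\Gamma$ has a fundamental domain $q$, both of finite trace. The groups are \textit{von Neumann equivalent} if they have a coupling.
\end{defn}

\section{Inducing Multipliers by a Stochastic Matrix}

Fix a coupling, and scale the trace so that $\Tr(p)=1$. We view $\Gamma$ and $\Lambda$ as commuting subgroups of $\Gamma\times\Lambda$. For $a\in\Gamma\times\Lambda$, put
\[
p_a=\sigma_a(p),\qquad v_a=p_a\,p\in L^2(\cM).
\]
For each $g\in\Gamma$, the family $\{p_{gs}\}_{s\in\Lambda}$ is a partition of unity, so
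\begin{equation}
\label{eq:sum}
p=\sum_{s\in\Lambda}v_{gs}\quad\text{is an orthogonal sum.}
\end{equation}
As $\|p\|_2=1$, every row of the matrix
\[
k(g,s)=\|v_{gs}\|_2^2=\Tr(p\,p_{gs})\qquad(g\in\Gamma,\ s\in\Lambda)
\]
is a probability vector, and $k(e,e)=1$. Hence
\[
(\Phi\varphi)(g)=\sum_{s\in\Lambda}k(g,s)\varphi(s)
\]
defines a contraction $\Phi:\ell^\infty\Lambda\to\ell^\infty\Gamma$ with $\Phi1=1$ and $(\Phi\varphi)(e)=\varphi(e)$.

\begin{lem}
\label{lem:main}
The map $\Phi$ has the following properties.
\begin{enumerate}[$($a$)$]
\item It is a contraction from $B_2(\Lambda)$ to $B_2(\Gamma)$, and it preserves positive definiteness.
\item It sends $c_{00}(\Lambda)$ into the $B_2$-norm closure of $c_{00}(\Gamma)$, and $c_0(\Lambda)$ into $c_0(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $a,b\in\Gamma\times\Lambda$, invariance of the trace under $\sigma_{a^{-1}}$ and cyclicity give
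\begin{equation}
\label{eq:symmetry}
\langle v_{ab},v_a\rangle=\Tr(p\,p_a\,p_{ab})=\Tr(p_{a^{-1}}\,p\,p_b)=\langle v_{a^{-1}},v_b\rangle.
\end{equation}
Let $\xi,\eta:\Lambda\to\cH$ factorize $\varphi$ as in \eqref{eq:factorization}, and define vectors in $L^2(\cM)\otimes\cH$ by
\[
\hat\xi(g)=\sum_{s\in\Lambda}v_{gs}\otimes\xi(s),\qquad\hat\eta(h)=\sum_{t\in\Lambda}v_{ht}\otimes\eta(t)\qquad(g,h\in\Gamma).
\]
By \eqref{eq:sum}, these orthogonal series converge, with $\|\hat\xi\|_\infty\leq\|\xi\|_\infty$ and $\|\hat\eta\|_\infty\leq\|\eta\|_\infty$. Given $g$ and $h$, put $\gamma=h^{-1}g$. The series $w=\sum_{r\in\Lambda}\overline{\varphi(r)}\,v_{\gamma r}$ converges for the same reason. Now substitute $s=tr$ for each fixed $t$, apply \eqref{eq:symmetry} with $a=ht$ and $b=\gamma r$, and use \eqref{eq:sum} for $h^{-1}$ and for $\gamma$:
\[
\langle\hat\xi(g),\hat\eta(h)\rangle=\sum_t\sum_r\varphi(r)\langle v_{gtr},v_{ht}\rangle=\sum_t\langle v_{h^{-1}t^{-1}},w\rangle=\langle p,w\rangle=(\Phi\varphi)(\gamma).
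\]
Thus $\hat\xi,\hat\eta$ factorize $\Phi\varphi$. This proves both claims, since $\xi=\eta$ implies $\hat\xi=\hat\eta$.

(b) For $x,y\in L^2(\cM)$ and $g\in\Gamma$, let $c_{x,y}(g)=\langle\sigma_g(x),y\rangle$. From $c_{x,y}(h^{-1}g)=\langle\sigma_g(x),\sigma_h(y)\rangle$ we get $\|c_{x,y}\|_{B_2}\leq\|x\|_2\|y\|_2$. For finite $F\subset\Gamma$, let $q_F=\sum_{g\in F}\sigma_g(q)$. Then
\[
c_{q_Fx,\,q_Fy}(g)=\langle q_{gF}\,\sigma_g(x),q_F\,y\rangle
\]
vanishes unless $gF$ meets $F$, so this function is supported in $FF^{-1}$. Moreover,
\[
\|c_{x,y}-c_{q_Fx,\,q_Fy}\|_{B_2}\leq\|x-q_Fx\|_2\|y\|_2+\|x\|_2\|y-q_Fy\|_2\longrightarrow0\quad\text{as }F\uparrow\Gamma.
\]
Since $\Phi\delta_s=k(\cdot,s)=c_{p_s,p}$, the first claim follows by linearity. In particular, $\Phi(c_{00}(\Lambda))\subset c_0(\Gamma)$, and the second claim follows because $\Phi$ contracts the supremum norm.
\end{proof}

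\begin{prop}
\label{prop:continuity}
The map $\Phi:B_2(\Lambda)\to B_2(\Gamma)$ is weak$^*$ continuous.
\end{prop}

\begin{proof}
For $g\in\Gamma$, the functional $\ev_g\circ\,\Phi=\sum_sk(g,s)\ev_s$ lies in $Q(\Lambda)$, as the series converges in norm. Since $\Phi$ is bounded, $\omega\circ\Phi\in Q(\Lambda)$ for every $\omega\in Q(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $C>0$ and $j\in\{1,2,3,4\}$. By Lemma \ref{lem:main}, $\Phi$ sends $E_j(\Lambda)$ into the norm closure of $E_j(\Gamma)$. (For $j=1$, note that $\|\Phi\varphi\|_{B_2}<C$, so finitely supported functions close enough to $\Phi\varphi$ also have norm less than $C$.) Therefore, if $1$ is in the weak$^*$ closure of $E_j(\Lambda)$, Proposition \ref{prop:continuity} places $1=\Phi1$ in the weak$^*$ closure of $E_j(\Gamma)$. All four properties thus pass from $\Lambda$ to $\Gamma$, with $\Lambda_{\mathrm{cb}}(\Gamma)\leq\Lambda_{\mathrm{cb}}(\Lambda)$ and $\Lambda_{\mathrm{wcb}}(\Gamma)\leq\Lambda_{\mathrm{wcb}}(\Lambda)$. Exchanging the two groups completes the proof.
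\end{proof}

\begin{rem}
The passage from $\Lambda$ to $\Gamma$ did not use $\Tr(q)<\infty$. It therefore applies whenever $\Gamma$ is a von Neumann equivalence subgroup of $\Lambda$, in the sense of \cite{Bat22a,Bat22b}.
\end{rem}

\begin{thebibliography}{CCJJV01}

\bibitem[Bat22a]{Bat22a}
B.-O. Battseren, \emph{Von Neumann equivalence and group exactness}, arXiv:2202.13872.

\bibitem[Bat22b]{Bat22b}
B.-O. Battseren, \emph{Von Neumann equivalence and $M_d$ type approximation properties}, arXiv:2208.01196.

\bibitem[CCJJV01]{CCJJV}
P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg, and A. Valette, \emph{Groups with the Haagerup property}, Progress in Mathematics, vol. 197, Birkh\"auser, Basel, 2001.

\bibitem[CH89]{CH89}
M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

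\bibitem[Gro93]{Gro93}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol. 2, London Math. Soc. Lecture Note Ser., vol. 182, Cambridge Univ. Press, 1993.

\bibitem[Haa16]{Haa16}
U. Haagerup, \emph{Group $C^*$-algebras without the completely bounded approximation property}, J. Lie Theory \textbf{26} (2016), 861--887.

\bibitem[HK94]{HK94}
U. Haagerup and J. Kraus, \emph{Approximation properties for group $C^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{344} (1994), 667--699.

\bibitem[IPR19]{IPR}
I. Ishan, J. Peterson, and L. Ruth, \emph{Von Neumann equivalence and properly proximal groups}, arXiv:1910.08682.

\bibitem[Ish24]{Ish24}
I. Ishan, \emph{On von Neumann equivalence and group approximation properties}, Groups Geom. Dyn. \textbf{18} (2024), no. 2, 737--747; arXiv:2107.11335.

\bibitem[Jol15]{Jol15}
P. Jolissaint, \emph{Proper cocycles and weak forms of amenability}, Colloq. Math. \textbf{138} (2015); arXiv:1403.0207.

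\bibitem[Knu16]{Knu16}
S. Knudby, \emph{The weak Haagerup property}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3469--3508.

\bibitem[Oza12]{Oza12}
N. Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. \textbf{52} (2012), 333--344.

\bibitem[Tak02]{Tak02}
M. Takesaki, \emph{Theory of operator algebras I}, Encyclopaedia of Mathematical Sciences, vol. 124, Springer, Berlin, 2002.

\end{thebibliography}

\end{document}
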